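\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title{Maps with trialities and no dualities: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Jones and Poulton that each group $L_2(2^{3f})$ is the automorphism group of a regular map which has trialities but no dualities. The proof needs neither the classification of the subgroups of this group nor that of its automorphisms.
\end{abstract}

\noindent{\bf Running head:} Trialities and no dualities.

\section{Introduction}

Wilson~\cite{Wil} showed that duality and Petrie duality, acting on regular maps, generate a group $\Sigma\cong S_3$. Its elements of order $2$ are called {\sl dualities}, and those of order $3$ {\sl trialities}. A regular map belongs to his {\sl class~III\/} if, up to isomorphism, it is preserved by the trialities and by none of the dualities. He found one dual pair of such maps, with automorphism group $L_2(8)$.

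In~\cite[Theorem~3.2]{JP}, Jones and Poulton extended this example to every group $G=L_2(2^e)$ with $e$ a multiple of $3$. Their maps are easy to write down, but the verification rests on two substantial results. Dickson's classification of the subgroups of $G$~\cite[Ch.~XII]{Dic} is used to show that three given involutions generate $G$, and the determination of ${\rm Aut}\,G$ is used to exclude dualities. Leemans and Stokes~\cite{LS} used the same two tools to obtain class~III maps for $L_2(q^3)$ with $q$ odd, referring to~\cite{JP} for even $q$.

The purpose of this note is to prove the theorem of Jones and Poulton, as Theorem~4.2 below, without either tool. For generation, a calculation with dihedral groups shows that the translations in the subgroup concerned form a field. For dualities, it is enough that the automorphisms of a cyclic group commute. Apart from the usual algebraic description of maps, recalled in \S 2, we assume only basic facts about finite fields and M\"obius transformations. No value of $e$ needs separate treatment.

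The maps, and the field automorphism which provides their trialities, are those of~\cite{JP}; what is offered here is the verification. It has several antecedents. Conjugating two involutions inside the dihedral group they generate is a classical device, familiar from Brauer and Fowler~\cite{BF}. The study of a subgroup through its translations and their multipliers goes back to Dickson. Flavell~\cite{Fla} has recently reproved Dickson's theorem on two transvections in odd characteristic, and he too obtains translations from two-point stabilisers and asks when they form a field. Finally, Leemans and Stokes~\cite[Remark~4]{LS} exclude dualities by noting that ${\rm Out}\,G$ contains no copy of $S_3$; we adapt this idea by replacing $G$ with a cyclic section of $G$.

\section{Regular maps}

We use the following standard dictionary; see~\cite{BS, JT}. Maps have no boundary or free edges, and {\sl regular\/} means that the automorphism group is transitive on flags.

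Regular maps $\cal M$ with automorphism group $G$ correspond to generating triples $(r_0,r_1,r_2)$ of $G$ such that $r_0$, $r_1$, $r_2$ and $r_0r_2$ are involutions. Two triples give isomorphic maps if and only if an automorphism of $G$ takes one to the other. The six operations in $\Sigma$ keep $r_1$ and permute the involutions $r_0$, $r_2$ and $r_0r_2$ in all possible ways. Since a triality and any one duality generate $\Sigma$, the map $\cal M$ is in class~III if and only if

\begin{enumerate}
\item[(a)] some automorphism $\tau$ of $G$ fixes $r_1$ and acts by $r_0\mapsto r_2\mapsto r_0r_2\mapsto r_0$, and
\item[(b)] no automorphism $\delta$ of $G$ fixes $r_1$ and interchanges $r_0$ and $r_2$.
\end{enumerate}

\section{Generating $L_2(2^e)$}

Let $K$ be the field of order $2^e$. Every element of $K$ is a square, so $G=L_2(K)=PGL_2(K)$ is the group of all M\"obius transformations of $K\cup\{\infty\}$, which we compose from right to left. Define
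\[s:z\mapsto 1/z\qquad{\rm and}\qquad t_a:z\mapsto z+a\quad(a\in K),\]
and let $T$ be the group of all the translations $t_a$. The stabiliser $B$ of $\infty$ consists of the transformations $g:z\mapsto\lambda z+\mu$ with $\lambda\neq 0$. The multiplier $\lambda$ identifies $B/T$ with $K^*$, and
\begin{equation}\label{conj}
g\,t_a\,g^{-1}=t_{\lambda a}.
\end{equation}

Each involution in $G$ has exactly one fixed point. Indeed, it has one because $|K|+1$ is odd, and after conjugation we may take this to be $\infty$; then $\lambda^2=1$, so $\lambda=1$ and the involution is a translation, fixing no other point. Any element commuting with an involution must therefore fix the fixed point of that involution, and similarly any element normalising $T$ must fix $\infty$. By~(\ref{conj}) this gives
\begin{equation}\label{cent}
C_G(t_a)=T\quad(a\neq 0)\qquad{\rm and}\qquad N_G(T)=B.
\end{equation}

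\begin{lemma}
If $u$ and $v$ are involutions in $G$ with different fixed points, then $wuw=v$ for some involution $w\in\langle u,v\rangle$. This involution interchanges the two fixed points.
\end{lemma}

\noindent{\sl Proof.} The group $\langle u,v\rangle$ is dihedral. If $uv$ had even order, the involution in $\langle uv\rangle$ would commute with both $u$ and $v$, and would thus have two fixed points. Hence $uv$ has odd order $2k+1$, and the involution $w=(uv)^ku$ satisfies $wuw=(uv)^{2k}u=v$. It therefore sends the fixed point of $u$ to that of $v$, and vice versa. \hfill$\square$

\begin{lemma}
If $x$ generates the field $K$, and $x$ and $y$ are distinct non-zero elements of $K$, then $s$, $t_x$ and $t_y$ generate $G$.
\end{lemma}

\noindent{\sl Proof.} Let $H=\langle s,t_x,t_y\rangle$, and let $A=\{a\in K\mid t_a\in H\}$, an additive group containing $x$ and $y$.

Take non-zero elements $a,b\in A$, and let $p=0$ or $1$. Then $p$ is the fixed point of an involution $u\in H$, namely $st_xs$ or $s$ respectively. Lemma~3.1 provides involutions $w_a,w_b\in H$ which conjugate $u$ to $t_a$ and to $t_b$, each interchanging $p$ and $\infty$. Their product $g_p=w_bw_a$ fixes $p$ and $\infty$, and satisfies $g_pt_ag_p^{-1}=t_b$, so by~(\ref{conj}) its multiplier is $b/a$. Thus $H$ contains
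\[g_0:z\mapsto\frac{b}{a}\,z\qquad{\rm and}\qquad g_1:z\mapsto\frac{b}{a}\,z+\frac{a+b}{a}.\]
It therefore contains the translations $g_1g_0^{-1}$ and $g_0t_cg_0^{-1}$ for $c\in A$, which means that
\begin{equation}\label{rules}
\frac{a+b}{a}\in A\qquad{\rm and}\qquad\frac{bc}{a}\in A\qquad\hbox{for all non-zero }a,b,c\in A.
\end{equation}

The first rule gives $c=(x+y)/x\in A$, and then the second gives $1=xc/(x+y)\in A$. Putting $a=1$ in the second rule now shows that $A$ is closed under multiplication. So $A$ is a subfield containing $x$, that is, $A=K$.

It follows that $H$ contains every translation and every transformation $z\mapsto bz$ with $b\neq 0$, so it contains the stabiliser $B$ of $\infty$. Since $s$ moves $\infty$, the group $H$ is also transitive, and hence $H=G$. \hfill$\square$

\section{The maps in class III}

From now on let $e=3f$ and $r=2^f$, so that $|K|=r^3$. The next statement is~\cite[Lemma~3.1]{JP}. We count as is done there, but with an estimate which is valid for all $f\geq 1$.

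\begin{lemma}
The field $K$ has a generator $x$ such that $x+x^r+x^{r^2}=0$.
\end{lemma}

\noindent{\sl Proof.} The additive function $x\mapsto x+x^r+x^{r^2}$ takes values in the subfield of order $r$, so it has at least $r^2=2^{2f}$ zeros. The proper subfields of $K$ have distinct orders $2^d$ with $d\leq e/2<2f$, so together they contain at most $2+4+\cdots+2^{2f-1}<2^{2f}$ elements. Some zero therefore lies in none of them. \hfill$\square$

\begin{thm}[Jones and Poulton]
If $e$ is a positive multiple of $3$, then $L_2(2^e)$ is the automorphism group of a regular map in class~III.
\end{thm}

\noindent{\sl Proof.} Choose any $x$ as in Lemma~4.1, and put
\[r_0=t_x,\quad r_1=s,\quad r_2=t_{x^r},\qquad\hbox{so that}\quad r_0r_2=t_{x^{r^2}}.\]
Since $x$ is not in the subfield of order $r$, the elements $x$ and $x^r$ are distinct and non-zero. These four transformations are therefore involutions, and by Lemma~3.2 they generate $G$. They define a regular map $\cal M$ with automorphism group $G$. Raising coefficients to the $r$th power gives an automorphism $\tau$ of $G$ satisfying condition~(a) of \S 2.

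To prove~(b), suppose that an automorphism $\delta$ of $G$ fixes $r_1$ and interchanges $r_0$ and $r_2$. Then $\delta\tau\delta^{-1}=\tau^{-1}$, since the two sides agree on the generators. By~(\ref{cent}), both $\delta$ and $\tau$ preserve $T=C_G(r_0)=C_G(r_2)$ and its normaliser $B$, so they act on $B/T\cong K^*$. This group is cyclic, so their actions on it commute, and hence $\tau^2$ acts trivially. But $\tau$ acts by $\lambda\mapsto\lambda^r$, so all $r^3$ elements of $K$ satisfy $\lambda^{r^2}=\lambda$, an equation of degree $r^2$. This contradiction shows that $\cal M$ is in class~III. \hfill$\square$

\medskip

Conjugation by $t_1$ fixes $r_0$ and $r_2$, and changes $r_1$ to $z\mapsto z/(z+1)$. The result is the triple used in~\cite{JP}, so the argument covers every one of the maps ${\cal M}(x)$ constructed there.

\medskip

\noindent{\bf Example 4A.} For $e=3$ take $x$ with $x^3=x+1$, so that $x+x^2+x^4=0$. The generators are $z\mapsto z+x$, $z\mapsto 1/z$ and $z\mapsto z+x^2$. Here the first rule in~(\ref{rules}) already shows that $A=K$: it gives $1+x\in A$, and $1+x$, $x$ and $x^2$ span $K$. This case yields Wilson's original dual pair, as shown in~\cite[\S 3]{JP}.

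\end{document}
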